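\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bq}{\mathbf q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tN}{\widetilde N}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tp}{top}

\begin{document}
\title{Tame representations of quantum toroidal $\gl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tame irreducible quasi-finite lowest weight modules of quantum toroidal $\gl_n$, for all $n\ge1$ and all parameters that are not roots of unity. The answer is a system of linear inequalities on the zeros and poles of the lowest weight. Each such module receives a combinatorial basis with an explicit action. As applications, we determine the tame evaluation modules of quantum affine $\gl_n$ and find a tame module that does not come from plane partitions.
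\end{abstract}
\maketitle

\section{Introduction}

The quantum toroidal algebra $\E_n$, which goes back to \cite{GKV}, depends on parameters $q_1,q_2,q_3$ with product $1$ and contains commuting Cartan currents. A module is \emph{weighted} if these currents are diagonalizable on it. It is \emph{tame}, or thin, if in addition their joint spectrum is simple.

For generic parameters, Feigin, Jimbo, Miwa and Mukhin \cite{FJMM1} built many tame modules out of plane partitions: Fock modules, Macmahon modules, and subquotients of their tensor products. From these they obtained bases in the Weyl type modules of $U_q\widehat\gl_n$. They conjectured that their list exhausts the irreducible quasi-finite lowest weight modules. Since the modules on the list are tame, the question behind this conjecture is which irreducible modules are tame.

For Yangians of type A and finite-dimensional modules, this question was answered by Nazarov and Tarasov \cite{NT}. For $\E_n$, further examples were given in \cite{JM}. Bershtein, Mukhin, Rybnikov and Trufanov \cite{BMRT} proved that evaluation modules with dominant weights are tame. Freitas and Mukhin \cite{FrM} classified, for generic parameters, the irreducible thin modules that are locally finite over every $U_q\widehat{\mathfrak{sl}}_2$. Without local finiteness they construct a large family, conjecture that it contains all totally prime thin modules, and leave the parameterization of all thin modules open.

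\medskip

We answer the question for all quasi-finite lowest weight modules, with no local finiteness or genericity assumption. Let $f(v)$ be the order of the pole of the lowest weight at a colored point $v$, zeros being counted negatively. We prove in Theorem \ref{main} that the irreducible module is tame if and only if it is weighted, and if and only if
\[
\sum_{m\in D}f(v/\deg m)\le1
\]
for every $v$ and every plane partition $D$ avoiding the box $(2,2,2)$. Theorem \ref{basis} then gives a basis labeled by the finite ideals of a poset, and all matrix coefficients. In particular, the algorithm of \cite{FM} computes the $q$-character of each of these modules, as was expected in \cite{JM}, \cite{FrM}. The proofs apply equally to shifted toroidal algebras.

\medskip

There are two applications. First, an evaluation module is tame \emph{only} if its weight is dominant. This converse to the theorem of \cite{BMRT} was suggested there on geometric grounds. Second, there is a tame module whose boxes form a Penrose staircase and cannot be placed in $\Z^3$. So the conjecture of \cite{FJMM1} fails even when restricted to tame modules.

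\medskip

Our tool is a module over power series in three variables, with a generator for each pole and a generic relation for each zero. Generic modules of this kind appear in the geometric character formulas of \cite{HL}, \cite{N}, and poles and zeros play a similar role for crystals in \cite{GLY}. Our inequality is reminiscent of the formula of \cite{F} for homomorphisms from a general presentation. The obstruction by double poles is used in \cite{FrM}, and the normalization of the basis by an ordering of boxes follows \cite{JM}. The proofs below do not rely on these works.

We do not treat roots of unity, nor modules without a lowest weight vector. The latter are included in the theorem and the conjecture of \cite{FrM}, and we make no claim about that conjecture.

\medskip

Section \ref{sec2} fixes notation and states the classification. Section \ref{sec3} contains the commutative algebra. In Section \ref{sec4} we construct the bases and finish the proof. The applications occupy Section \ref{sec5}.

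\section{Quantum toroidal $\gl_n$}\label{sec2}

\subsection{The algebra $\E_n$}
Let $n\ge1$ and $q,d\in\C^\times$, and put $q_1=d/q$, $q_2=q^2$, $q_3=1/(dq)$. Our only assumption is that \emph{none of $q_1,q_2,q_3$ is a root of unity}.

The algebra $\E_n$ is generated by the coefficients of series $E_i(z)$, $F_i(z)$, $K_i^\pm(z)$, $i\in\Z/n\Z$. See \cite{FJMM1} for $n\ge3$ and \cite{FJMM2} for $n=1,2$; the central element $q^{c/2}$ is set to $1$. Let $g_{ij}(z,w)=\prod(z-q_kw)$, the product being over those $k\in\{1,2,3\}$ for which $i\equiv j+k-2 \pmod n$. We need only the commutativity of the $K_i^\pm(z)$ and the relations
\begin{gather}
g_{ij}(z,w)X_i(z)E_j(w)=\epsilon_{ij}\,g_{ji}(w,z)E_j(w)X_i(z),\qquad X=K^\pm,\ E,\label{XE}\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}\,\delta(z/w)\bigl(K_i^+(z)-K_i^-(z)\bigr).\label{EF}
\end{gather}
Here the $\epsilon_{ij}$ are nonzero constants, and $\epsilon_{ii}=-1$.

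\subsection{Lowest weight modules}
The irreducible quasi-finite lowest weight modules $L=L(\phi)$ are labeled by tuples $\phi=(\phi_i(z))$ of rational functions with $\phi_i(0)\phi_i(\infty)=1$, see \cite{M1}, \cite[Theorem 2.3]{FJMM1}. We use the following standard properties. We have $L=\bigoplus_{\ell\ge0}L_\ell$ with $\dim L_\ell<\infty$, and $E,K,F$ have degrees $1,0,-1$. The space $L_0$ is a line, on which $K_i^\pm(z)$ act by the expansions $\phi_i^\pm$ of $\phi_i$ at $\infty$ and $0$. The space $L_{\ell+1}$ is spanned by the images of $L_\ell$ under the modes of the $E_i(z)$. Finally, the $F_i(z)$ have no common kernel on $L_{\ell+1}$.

The condition $\phi_i(0)\phi_i(\infty)=1$ is never used. Thus everything below also holds for shifted algebras, where the $\phi_i$ are arbitrary nonzero rational functions.

Consider the group $G=\Z/n\Z\times\C^\times$, written multiplicatively. We call its elements \emph{positions}. The positions
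\[
\bq_1=(-1,q_1),\qquad\bq_2=(0,q_2),\qquad\bq_3=(1,q_3)
\]
have infinite order, and $\bq_1\bq_2\bq_3=1$. Draw an arrow $u\to u\bq_j$ for every $u$ and $j$. There are no loops and no oriented $2$-cycles. Double arrows are possible for $n\le2$, and triple arrows never occur.

We view $\phi$ as a function on $G$. Its \emph{divisor} $f:G\to\Z$ gives the order of the pole at each position. For $u=(j,b)$ put
\[
A_u(i,z)=\epsilon_{ij}\,g_{ji}(b,z)/g_{ij}(z,b).
\]
This function has poles at the $u\bq_k$ and zeros at the $u/\bq_k$, and $A_u(u)=-1$. For a finitely supported $c:G\to\Z_{\ge0}$, the divisor of $\phi_c=\phi\prod_uA_u^{c(u)}$ is
\begin{equation}\label{fc}
f_c(v)=f(v)+\sum_{j=1}^3\bigl(c(v/\bq_j)-c(v\bq_j)\bigr).
\end{equation}
The divisor $f_c$ determines $c$, because $f-f_c=c\prod_j(1-\bq_j)$ in $\Z[G]$ and no $1-\bq_j$ is a zero divisor.

\begin{lem}\label{simple}
If $L$ is weighted and contains an eigenvector with rational weight $\psi$, then all poles of $\psi$ in $G$ are simple.
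\end{lem}
\begin{proof}
Let $H_i$ be the ratio of the second and the first coefficients of $K_i^+(z)$. By \eqref{XE}, $[H_i,E_i(z)]=\kappa zE_i(z)$. Here $\kappa=q_2-q_2^{-1}$ for $n\ge2$ and $\kappa=-\prod_k(1-q_k)$ for $n=1$, so $\kappa\ne0$. Hence in an eigenbasis every matrix coefficient of $E_i(z)$ is a multiple of some $\delta(a/z)$. A diagonal coefficient of the left side of \eqref{EF} is therefore killed by a polynomial $p(z)$ with simple roots. This gives $p\psi_i^+=p\psi_i^-$, so $p\psi_i$ is a Laurent polynomial.
\end{proof}

\subsection{The classification}
Grade the monomials in $x_1,x_2,x_3$ by $\deg x_j=\bq_j$, and put $t=x_1x_2x_3$. A plane partition is the same as a finite set of monomials closed under taking divisors. We call it a \emph{shell} if it does not contain $t$.

\begin{thm}\label{main}
Let $f$ be the divisor of $\phi$. The following are equivalent.
\begin{enumerate}
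\item $L(\phi)$ is tame.
\item $L(\phi)$ is weighted.
\item For every $v\in G$ and every shell $D$,
\begin{equation}\label{H}
\sum_{m\in D}f(v/\deg m)\le1.
\end{equation}
\end{enumerate}
\end{thm}

In particular, the word ``weighted'' in \cite[Theorem 2.3]{FJMM1} must be understood in the sense of generalized eigenspaces.

\section{Generic modules in three variables}\label{sec3}

\subsection{Versal presentations}
Let $\Bbbk$ be a field of characteristic $0$. Let $R_g$ be the space of formal series over $\Bbbk$ in the monomials of degree $g$, and let $R=\bigoplus_{g\in G}R_g$. We call the degree $1\in G$ \emph{neutral}. The neutral component $R^\circ$ is a local ring, with maximal ideal $\n$. The ring $R$ arises from $\Bbbk[x_1,x_2,x_3]$ by completing the neutral component, so it is Noetherian and flat over the polynomial ring. Put $\m=(x_1,x_2,x_3)$.

All modules, maps and $\Ext$ groups are graded, and $S_v$ is the one-dimensional module in degree $v$. Since each $\bq_j$ has infinite order, $\m$ is nilpotent on finite-dimensional modules, and every nonconstant neutral monomial involves at least two variables.

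A \emph{presentation} of $f$ is a free module $P$ with finitely many homogeneous generators $e_a$, together with finitely many homogeneous elements $r_b\in P$ of specified degrees, such that
\[
f(v)=\#\{a:\deg e_a=v\}-\#\{b:\deg r_b=v\}.
\]
Put $M=P/\sum_bRr_b$. A derivation $\partial$ of $\Bbbk$ acts on $P$ coefficientwise. We call the presentation \emph{versal} if, for every finite-dimensional quotient $V$ of $M$, the map
\[
\operatorname{Der}(\Bbbk)\to\bigoplus_bV_{\deg r_b},\qquad\partial\mapsto(\partial r_b)_b,
\]
is surjective. Versal presentations exist: take all coefficients of all $r_b$ to be independent indeterminates, and let $\Bbbk$ be the field they generate over $\mathbb Q$. We fix any versal presentation.

Throughout, $N\subset M$ is a submodule of finite colength, $\tN$ is its preimage in $P$, and $V=M/N$. We write $\phi_V,f_V$ for $\phi_c,f_c$ with $c(v)=\dim V_v$. Put $\tp_v(N)=\dim(N/\m N)_v$. Let $\ell_*\le\infty$ be the least colength of a submodule $N$ such that $\tp_v(N)\ge2$ for some $v$. We call $M$ \emph{distributive} if $\ell_*=\infty$.

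\begin{lem}\label{uni}
If $\dim V\le\ell_*$, then each $V_v$ is a uniserial $R^\circ$-module, that is, its submodules form a chain.
\end{lem}
\begin{proof}
Otherwise $V_v$ has a noncyclic $R^\circ$-submodule $Y$. Since $(RY/\m Y)_v=Y/\n Y$, the preimage of $RY$ in $M$ has $\tp_v\ge2$. Its colength is less than $\ell_*$, a contradiction.
\end{proof}

Call $v$ \emph{addable} to $V$ if $\tp_v(N)\ne0$, and \emph{removable} from $V$ if $S_v$ embeds in $V$. If $v$ is addable and $\dim V<\ell_*$, there is a unique $N'\subset N$ with $N/N'\simeq S_v$, and we put $V+v=M/N'$. If $v$ is removable and $\dim V\le\ell_*$, the copy of $S_v$ is unique by Lemma \ref{uni}, and we put $V-v=V/S_v$.

\subsection{Rigidity}

\begin{lem}\label{trace}
If $\dim V\le\ell_*$, then $\Hom(N,V)=0$. If $\dim V<\ell_*$ and $V+v=M/N'$, then also $\Hom(N',V)=0$.
\end{lem}
\begin{proof}
We treat both cases together. In the first case put $N'=N$ and ignore all conditions involving $v$. Suppose that $\theta:N'\to V$ has image $W\ne0$. Choose $y\in N'_u$ with $\theta(y)\notin\m W$. We have $u\ne v$, since $N'_v=(\m N)_v=(\m N')_v$. Let $e\in M_u$ lift $\theta(y)$. The module $N_1=N'+Re$ has colength less than $\ell_*$. We get a contradiction by showing that $e$ and $y$ are linearly independent in $N_1/\m N_1$.

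Let $\widetilde W\subset M$ be the preimage of $W$, and let $U=\widetilde W/\ker\theta$. The composition
\[
\ep:\ U\twoheadrightarrow W\simeq N'/\ker\theta\hookrightarrow U
\]
is an endomorphism with $\ep^2=0$ and $\ep e=y$. For $w\ne v$ its kernel and image agree in degree $w$, so $U_w$ is free over $\Bbbk[\ep]/(\ep^2)$. Write $\operatorname{tr}_w$ for the trace on $U_w$ over this ring.

If $x_j\mu$ is a neutral monomial, cyclicity of the trace gives
\[
\operatorname{tr}_w(x_j\mu)=\operatorname{tr}_{w\bq_j}(x_j\mu)\qquad(w,\,w\bq_j\ne v).
\]
One of the two rays $\{u\bq_j^{k}\}_{k\ge0}$, $\{u\bq_j^{-k}\}_{k\ge0}$ avoids $v$, and it leaves the support of $U$. Hence $\operatorname{tr}_u$ vanishes on $\n$.

Now suppose that $\alpha e+\beta y\in(\m N_1)_u=(\m N')_u+\n e$ with $\alpha,\beta\in\Bbbk$. Reduction modulo $N$ gives $\alpha=0$. By Lemma \ref{uni}, $W_u=R^\circ\theta(y)$ and $(\m W)_u=\n\theta(y)$. So in $U$ we have $\beta y=r'y+re$ with $r,r'\in\n$. The vector $e$ generates $U_u$ over the commutative ring $R^\circ[\ep]$. Therefore $(\beta-r')\ep=r$ as operators on $U_u$. Taking traces gives $\beta\ep\dim W_u=0$, so $\beta=0$.
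\end{proof}

For finite-dimensional modules $B,C$, the groups $\Ext^\bullet(B,C)$ are computed by the Koszul complex. This is the neutral part of $\Hom_\Bbbk(B,C)\otimes\Lambda(\omega_1,\omega_2,\omega_3)$, where $\deg\omega_j=\bq_j^{-1}$ and the differential is the supercommutator with $X=\sum x_j\omega_j$. Since $\omega_1\omega_2\omega_3$ is neutral, the trace of the product is a perfect pairing between $\Ext^i(B,C)$ and $\Ext^{3-i}(C,B)$.

Let $Q^v$ be the quotient of $M/\m N$ by $\bigoplus_{w\ne v}(N/\m N)_w$. It is an extension of $V$ by $(N/\m N)_v$.

\begin{lem}\label{der}
Let $\dim V\le\ell_*$ and $v\in G$.
\begin{enumerate}
\item The map $\Hom(\tN,V)\to\bigoplus_bV_{\deg r_b}$, $\theta\mapsto(\theta(r_b))_b$, is bijective.
\item The product $\Ext^1(V,V)\otimes\Ext^1(S_v,V)\to\Ext^2(S_v,V)$ is zero.
\item If $v$ is addable, the $r_b$ of degree $v$ are linearly independent in $\tN/\m\tN$.
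\item Let $Q$ be $V$ or $Q^v$, and let $w\in G$. If $x_jQ_w=0$, then every monomial of degree $\bq_j$ kills $Q_w$. If $tQ_w=0$, then $\n Q_w=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The kernel is $\Hom(N,V)=0$. By the Leibniz rule, each derivation $\partial$ of $\Bbbk$ induces an $R$-linear map $\theta_\partial:\tN\to V$, $y\mapsto\partial y\bmod\tN$. By versality the map in (1) is onto, and every $\theta$ has the form $\theta_\partial$.

(2) Choose a homogeneous basis of $V$, so that $\partial$ acts on vectors and matrices. Let $\pi:P\to V$ be the projection. The map $\sigma=\partial\pi-\pi\partial$ is $\Bbbk$-linear and extends $-\theta_\partial$. It satisfies $\sum_j(\sigma x_j-x_j\sigma)\omega_j=(\partial X)\pi$. Thus the surjective connecting map $\Hom(\tN,V)\to\Ext^1(V,V)$ sends $\theta_\partial$ to the class of $\pm\partial X$. If $\xi$ is a cocycle for $\Ext^1(S_v,V)$, then $X\xi=0$. Hence $(\partial X)\xi=-X\partial\xi$ is a coboundary.

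(3) Choose $N'\subset N$ with $N/N'\simeq S_v$, and $y\in\tN_v\setminus\tN'$. Suppose that $\sum\alpha_br_b\in\m\tN$ with $\alpha_{b_0}\ne0$. By versality, some $\partial$ satisfies $\partial r_b\equiv\delta_{b,b_0}y\pmod{\tN'}$ for all $b$. By (1), $\theta_\partial=0$, so $\partial$ preserves $\tN$ and $\m\tN$. Applying $\partial$ to the linear relation gives $\alpha_{b_0}y\in\tN'$, a contradiction.

(4) Let $\mu$ be a monomial of degree $\bq_j$, and let $\Delta=\mu\,\partial/\partial x_j$ act on $P$ with $\Delta e_a=0$. By versality we can choose $\partial$ so that $\nabla=\partial+\Delta$ sends each $r_b$ to zero in $M/\m N$. The map $y\mapsto\nabla y\bmod\tN$ belongs to $\Hom(\tN,V)$, and it vanishes by (1). So $\nabla$ preserves $\tN$, $\m\tN$ and $\m\tN+\sum Rr_b$. Since it also preserves degrees, it acts on $Q$.

If a monomial $\nu$ kills $Q_w$, then for $y\in Q_w$ we get $\Delta(\nu)y=\nabla(\nu y)-\nu\nabla y=0$. The choice $\nu=x_j$ proves the first claim. The choice $\nu=t$ proves the second, because every nonconstant neutral monomial equals $\mu t/x_j$ for suitable $j$ and $\mu$.
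\end{proof}

\subsection{Poles}
Put $h^i=\dim\Ext^i(S_v,V)$. The Koszul complex for these groups is
\[
V_v\to\bigoplus_jV_{v\bq_j}\to\bigoplus_jV_{v/\bq_j}\to V_v ,
\]
and it also computes $\Tor_{3-i}(\Bbbk,V)_v$. So the sum in \eqref{fc} equals $h^0-h^1+h^2-h^3$. The $\Tor$ sequence of $0\to\tN\to P\to V\to0$ gives
\[
\dim(\tN/\m\tN)_v=h^2-h^3+\#\{a:\deg e_a=v\}.
\]
Combining the two, we obtain
\begin{equation}\label{euler}
f_V(v)=h^0-h^1+\tp_v(N)-s,
\end{equation}
where $s\geq 0$ is the dimension of the space of linear relations in $\tN/\m\tN$ among the $r_b$ of degree $v$.

\begin{prop}\label{poles}
Let $\dim V<\ell_*$. Then $f_V(v)\le1$, with equality if and only if $v$ is addable or removable. No position is both addable and removable.
\end{prop}
\begin{proof}
Let $v$ be addable, and let $V+v=M/N'$. Since $N$ maps onto $S_v$ and $\Hom(N,V)=0$, we have $h^0=0$. So $v$ is not removable. By Lemma \ref{der}(3), $s=0$. To compute $h^1$, consider the exact sequence
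\[
\Hom(\tN,V)\to\Hom(\tN',V)\to\Ext^1(S_v,V)\to\Ext^1(\tN,V)\simeq\Ext^2(V,V).
\]
The first map is onto. Indeed, by Lemma \ref{der}(1), any $\theta\in\Hom(\tN',V)$ agrees on all $r_b$ with some element of $\Hom(\tN,V)$, and the difference lies in $\Hom(N',V)=0$. The last map is $\xi\mapsto\pm\xi\eta$, where $\eta\in\Ext^1(V,S_v)$ is the class of $V+v$. By Lemma \ref{der}(2), $\xi\eta$ pairs to zero with all of $\Ext^1(V,V)$, so $\xi\eta=0$. Hence $h^1=0$, and $f_V(v)=1$ by \eqref{euler}.

If $v$ is removable, then $f_V(v)=f_{V-v}(v)=1$ by the previous case. If $v$ is neither addable nor removable, \eqref{euler} gives $f_V(v)\le0$.
\end{proof}

\subsection{The first multiplicity}

\begin{prop}\label{first}
Suppose that $\dim V=\ell_*<\infty$ and $\tp_v(N)\ge2$. Then $f_V(v)\ge2$, and \eqref{H} fails at $v$ for some shell $D$.
\end{prop}
\begin{proof}
Put $Q=Q^v$ and $T=(N/\m N)_v\subset Q$. By minimality of $\ell_*$, no submodule of $Q$ strictly containing $T$ has $\tp_v\ge2$. In particular, $T$ is the socle of $Q$.

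\emph{Step 1: $V_v=0$, $\n Q=0$, and $\dim V_w\le1$ for all $w$.}
If $V_v\ne0$, choose $e\in Q_v\setminus T$ with $\n e\subset T$. Any two nonconstant neutral monomials $\mu_1,\mu_2$ share a variable $x_j$. The vectors $(\mu_1/x_j)e$ and $(\mu_2/x_j)e$ lie in the uniserial module $Q_{v/\bq_j}=V_{v/\bq_j}$, so one is an $R^\circ$-multiple of the other. Therefore $\mu_1e$ and $\mu_2e$ are proportional, and $\dim\n e\le1$. But then $\tp_v(T+Re)=\dim T+1-\dim\n e\ge2$, which is impossible. Thus $Q_v=T$. The submodule $\n Q$ now misses the socle, so it is zero. Lemma \ref{uni} gives $\dim V_w\le1$.

\emph{Step 2: $f_V(v)\ge2$.}
By \eqref{euler} and Lemma \ref{der}(3), this holds whenever $h^1=0$, and in particular if $V=0$. Otherwise let $e\in V_u$ span a simple submodule, write $V-u=M/N_1$, and let $k$ be the number of arrows $u\to v$. The quotient of $T$ by the span of the $k$ vectors $x_je$ with $u\bq_j=v$ embeds in $(N_1/\m N_1)_v$, which has dimension at most $1$. So $k\ge1$. If $\tp_v(N_1)=1$, then Proposition \ref{poles} and \eqref{fc} give $f_V(v)=1+k\ge2$.

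It remains to consider the case where $\tp_v(N_1)=0$ for every choice of $e$. Then $k=2$. After renumbering the variables, $\bq_1=\bq_3=v/u$, and $x_1e,x_3e$ are independent in $T$. This determines $u$, so the socle of $V$ is $\Bbbk e$. If $x_1V\ne0$, then $e=x_1e'$ for some homogeneous $e'$. Since $x_3e'\in V_u=\Bbbk e$, the vector $x_3e=x_1x_3e'$ is then proportional to $x_1e$, a contradiction. Thus $x_1V=0$, and likewise $x_3V=0$.

It follows that $V$ is supported on the positions $u\bq_2^{-i}=u\bq_1^{2i}$, $i\ge0$. Let $(\xi_1,\xi_2,\xi_3)\in\bigoplus_j V_{v\bq_j}$ be a cocycle. We have $\xi_2=0$, since $v\bq_2=u/\bq_1$ is outside the support. The vectors $\xi_1,\xi_3$ are killed by $x_2$, so they lie in the socle. They have degree $u\bq_1^2\ne u$, so they vanish. Hence $h^1=0$.

\emph{Step 3: the shell.}
Let $D=\{m: mQ_{v/\deg m}\ne0\}$. This is a shell by Step 1. Fix $m\in D$ and put $w=v/\deg m$. By Step 1, $w=v$ only for $m=1$. Let $c(w')=1$ if $w'\ne w$ and some monomial maps $Q_{w'}$ nontrivially to $Q_w$, and let $c(w')=0$ otherwise.

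If $m=1$, then $c$ is the dimension vector of $V$, and $f_c(w)\ge2$ by Step 2. If $m\ne1$, divide $V$ by its largest submodule vanishing in degree $w$, and then remove $w$. The result has dimension vector $c$, and $w$ is addable to it. So $f_c(w)=1$ by Proposition \ref{poles}.

Let $\{i,j,k\}=\{1,2,3\}$. If $c(w/\bq_j)=1$, then $x_jQ_{w/\bq_j}\ne0$ by Lemma \ref{der}(4). This implies $mx_j\in D$, because either $m=1$ or $\dim Q_w=1$. If $mx_ix_k\in D$, then $c(w\bq_j)=1$ by definition. Writing $[\,\cdot\,]$ for the indicator of a condition, we obtain from \eqref{fc}
\[
f(w)\ge[m=1]+1-\sum_j[mx_j\in D]+\sum_{i<k}[mx_ix_k\in D]-[mt\in D],
\]
where the last term is zero. Now sum over $m\in D$. The terms after $[m=1]$ add up to
\[
\sum_{m'\in D}\ \prod_{j}\bigl(1-[x_j\text{ divides }m']\bigr)=1 .
\]
Hence $\sum_{m\in D}f(v/\deg m)\ge2$.
\end{proof}

\begin{thm}\label{dist}
The module $M$ is distributive if and only if \eqref{H} holds for all positions $v$ and all shells $D$.
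\end{thm}
\begin{proof}
The ``if'' part follows from Proposition \ref{first}. Conversely, let $M$ be distributive and let $D$ be a shell. Let $J$ be the ideal generated by the monomials outside $D$, and put $V=M/JM$. Since $tV=0$, Lemma \ref{der}(4) gives $\n V=0$. So $\dim V_v\le1$ by Lemma \ref{uni}. On the other hand, counting generators and relations over $R/J$ in degree $v$ shows that $\dim V_v\ge\sum_{m\in D}f(v/\deg m)$.
\end{proof}

\section{Bases of tame modules}\label{sec4}

\subsection{The inductive construction}
For $\dim V<\ell_*$ the function $\phi_V$ has simple poles, so we may write
\[
\frac{\phi_{V,i}^+(z)-\phi_{V,i}^-(z)}{q-q^{-1}}=\sum_{u=(i,a)}\rho(V,u)\,\delta(a/z).
\]
The number $\rho(V,u)$ is nonzero exactly at the poles. Since $A_u(u)=-1$, we have $\rho(V,u)=-\rho(V-u,u)$ for removable $u$.

\begin{prop}\label{ind}
Let $\ell\le\ell_*$ be finite. There are nonzero eigenvectors $\ket V\in L_{\dim V}$ of weight $\phi_V$, one for each quotient $V$ of dimension at most $\ell$, which span $L_0\oplus\dots\oplus L_\ell$ and satisfy
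\begin{align*}
E_i(z)\ket V&=\sum_{u=(i,a)\ \mathrm{addable}}\alpha(V,u)\,\delta(a/z)\ket{V+u}&&(\dim V<\ell),\\
F_i(z)\ket V&=\sum_{u=(i,a)\ \mathrm{removable}}\beta(V,u)\,\delta(a/z)\ket{V-u}&&(\dim V\le\ell).
\end{align*}
The coefficients satisfy $\alpha(V,u)\beta(V+u,u)=-\rho(V,u)\ne0$.
\end{prop}
\begin{proof}
The case $\ell=0$ is clear. Assume the claim for some $\ell<\ell_*$.

Let $u\ne u'$ be addable to a quotient $V_0$ of dimension $\ell-1$. Intersecting the two corresponding submodules shows that $u'$ is addable to $V_0+u$, and that $V_0+u+u'=V_0+u'+u$. By Proposition \ref{poles}, $f_{V_0}(u')=f_{V_0+u}(u')=1$. As there are no $2$-cycles, no arrow joins $u$ and $u'$. Thus $A_{u'}(u)$ is finite and nonzero.

Let $\dim V=\ell$. By \eqref{EF},
\[
F_j(w)E_i(z)\ket V=E_i(z)F_j(w)\ket V-\delta_{ij}\sum_{u=(i,a)}\rho(V,u)\,\delta(a/z)\delta(a/w)\ket V .
\]
By induction, the first term on the right is a sum over $u'$ removable from $V$ and $u=(i,a)$ addable to $V-u'$. Its summands with $u=u'$ cancel the summands of the second term at removable positions. In every remaining summand, $u$ is addable to $V$.

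The $F_j(w)$ have no common kernel on $L_{\ell+1}$. So $E_i(z)\ket V$ is killed by $\prod(z-a)$, taken over the addable positions $(i,a)$. Consequently
\[
E_i(z)\ket V=\sum_{u=(i,a)\ \mathrm{addable}}\delta(a/z)\,E_u\ket V
\]
for some vectors $E_u\ket V$. These vectors span $L_{\ell+1}$, and they have weights $\phi_VA_u$ by \eqref{XE}. Comparing the coefficients of $\delta(a/z)$ above, we see that $F_j(w)E_u\ket V$ is a combination of the terms $\delta(a'/w)\ket{V+u-u'}$, with $u'=(j,a')$ removable from $V+u$. The coefficient for $u'=u$ is $-\rho(V,u)$. In particular, $E_u\ket V\ne0$.

Finally, let $\dim V'=\ell+1$, and let $u\ne u'$ be removable from $V'$. Put $V_0=V'-u-u'$. Relation \eqref{XE} with $X=E$ gives
\begin{equation}\label{swap}
E_uE_{u'}\ket{V_0}=A_{u'}(u)\,E_{u'}E_u\ket{V_0}.
\end{equation}
So the vectors $E_u\ket{V'-u}$, for $u$ removable from $V'$, are all proportional. We take any one of them as $\ket{V'}$.
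\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2). If (3) fails, then $\ell_*<\infty$ by Theorem \ref{dist}. Propositions \ref{first} and \ref{ind} then give an eigenvector whose weight has a multiple pole. By Lemma \ref{simple}, (2) fails.

If (3) holds, then $\ell_*=\infty$, and the vectors $\ket V$ span $L$. By Lemma \ref{uni}, applied to $M/(N_1\cap N_2)$, two submodules $N_1,N_2$ whose quotients have the same dimension vector coincide. So the weights $\phi_V$ are distinct, and (1) holds.
\end{proof}

\subsection{The poset of boxes}
Let $M$ be distributive. By Lemma \ref{uni} and Krull's intersection theorem, the nonzero $R^\circ$-submodules of $M_v$ are the nonzero $\n^kM_v$, and each has codimension $k$. A \emph{box} at position $v$ is a pair $(v,k)$ with $\n^kM_v\ne0$. Order the boxes by
\[
(v,k)\le(v',k')\iff R\,\n^kM_v\supset\n^{k'}M_{v'} .
\]
A subspace $\bigoplus_v\n^{c(v)}M_v$ is a submodule exactly when the boxes $(v,k)$ with $k<c(v)$ form a lower ideal. We may therefore identify the finite-dimensional quotients $V$ with the finite lower ideals of this poset. Fix a total order $\prec$ refining $\le$. In the argument or the subscript of $A$, $\rho$ or $E$, a box stands for its position.

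\begin{thm}\label{basis}
If \eqref{H} holds, then $L(\phi)$ has a basis $\ket V$ labeled by the finite lower ideals of the poset of boxes. The weight of $\ket V$ is $\phi\prod_{\tau\in V}A_\tau$. The action is given by Proposition \ref{ind}, with
\[
\alpha(V,\sigma)=\prod_{\tau\in V,\ \tau\succ\sigma}A_\tau(\sigma),\qquad
\beta(V+\sigma,\sigma)=-\frac{\rho(V,\sigma)}{\alpha(V,\sigma)} .
\]
\end{thm}
\begin{proof}
For $V=\{\tau_1\prec\dots\prec\tau_\ell\}$, normalize $\ket V=E_{\tau_\ell}\cdots E_{\tau_1}\ket0$. If $\sigma$ is addable to $V$ and $\tau_k\succ\sigma$, then both $\sigma$ and $\tau_k$ are addable to $\{\tau_1,\dots,\tau_{k-1}\}$. So $E_\sigma$ can be moved to its place by \eqref{swap}, which gives the formula for $\alpha$.
\end{proof}

The basis can also be generated without reference to $M$. By Proposition \ref{poles}, the addable positions of $V$ are the poles of $\phi_V$ that are not removable, and the removable ones are known from the previous degree.

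\section{Applications}\label{sec5}

\subsection{Weights of Fock type}
We write $[p]$ for the indicator function of a position $p$.

\begin{prop}\label{fock}
Let $\phi$ have divisor $f=\sum_{i=1}^r([p_i]-[p_i\bq_1])$. Then $L(\phi)$ is tame if and only if the equation
\begin{equation}\label{overlap}
p_i\bq_2^a=p_j\bq_3^b,\qquad a,b\ge0,
\end{equation}
has only the trivial solutions $i=j$, $a=b=0$. In that case the basis is labeled by the $r$-tuples of partitions such that
\[
\mu^{(i)}_s\ge\mu^{(j)}_{s+b}-a\quad(s\ge1)\qquad\text{whenever}\quad p_i\bq_1=p_j\bq_2^a\bq_3^b,\quad a,b\ge0 .
\]
\end{prop}
\begin{proof}
Given a nontrivial solution, let $v$ be the common value in \eqref{overlap}. Put $D_0=\{1,x_2,\dots,x_2^a,x_3,\dots,x_3^b\}$, and consider the shell $D=\bigcup_{0\le k<h}x_1^kD_0$. The sum in \eqref{H} telescopes in $k$. For large $h$ it equals the number of pairs $(l,m)$ with $m\in D_0$ and $p_l\deg m=v$. This number is at least $2$, so $L(\phi)$ is not tame.

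Suppose now that all solutions are trivial. Take generators $e_i$ of degrees $p_i$ and relations
\[
r_i=x_1e_i-\sum c_{ijab}\,x_2^ax_3^be_j ,
\]
where the sum is over all terms of degree $p_i\bq_1$ and the $c_{ijab}$ are indeterminates. The matrix $(c_{ij00})$ is nilpotent, because $\bq_1$ has infinite order. So $x_1$ can be eliminated, and the monomials $x_2^ax_3^be_j$ form a topological basis of $M$. The derivations $\partial/\partial c_{ijab}$ show that the presentation is versal.

By assumption, the basis monomials of a given degree $v$ form a sequence $w_1,w_2,\dots$ in which both exponents strictly increase. The relations show that $tw_k$ is a series in the $w_l$, $l>k$, with all coefficients nonzero. So $M_v$ is uniserial, and its submodules are spanned by tails of the sequence. Hence $M$ is distributive, and all its submodules are spanned by basis monomials.

Stability of a submodule under $x_2,x_3$ means that the omitted monomials are the $x_2^{k}x_3^{s-1}e_i$ with $k<\mu^{(i)}_s$, for some partitions $\mu^{(i)}$. Stability under $x_1$ is equivalent to the stated inequalities.
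\end{proof}

\subsection{Evaluation modules}
Let $n\ge2$ and fix $\log q$. Let $\la=(\la_i)_{i\in\Z/n\Z}$ be complex numbers with $q_1^n=q^{2\sum\la_i}$. Put
\[
\phi^\la_i(z)=q^{-\la_i}\,\frac{1-q^{2\la_i}a_i/z}{1-a_i/z},\qquad a_{i+1}=q^{2\la_i}a_i/q_1,\quad a_0\in\C^\times .
\]
Up to the passage from highest to lowest weights and the exchange of $q_1$ and $q_3$, these are the weights of the evaluation modules, see \cite{M2}, \cite{FJM}, \cite{BMRT}. Thus $L(\phi^\la)$ extends the irreducible $U_q\widehat\gl_n$-module of lowest weight $-\la$. We use this fact only to interpret the next statement.

For integers $j<i$ put
\[
h_{ji}=\sum_{s=j}^{i-1}(\la_s+1)=(\la+\rho,\alpha_j+\dots+\alpha_{i-1}).
\]
The roots appearing here are all the positive roots of $\widehat{\mathfrak{sl}}_n$, real and imaginary.

\begin{cor}
The module $L(\phi^\la)$ is tame if and only if $\la$ is dominant, in the sense that $q_2^{h_{ji}}\notin q_2^{\Z_{\le0}}$ for all $j<i$. For dominant $\la$, the basis is labeled by the sequences of partitions $\mu^{(i)}=\mu^{(i+n)}$ such that
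\[
\mu^{(i)}_s\ge\mu^{(j)}_{s+i-j-1}-h+1\qquad\text{whenever}\quad q_2^{h_{ji}}=q_2^h,\quad h\in\Z_{>0}.
\]
For all other $\la$, the Cartan currents are not diagonalizable.
\end{cor}
\begin{proof}
The divisor has the form of Proposition \ref{fock}, with $p_i=(i,a_i)$. For $j<i$ we have $p_i=p_j\bq_3^{i-j}\cdot(0,q_2^{h_{ji}})$. Comparing colors, we see that a nontrivial solution of \eqref{overlap} has $b>0$ and can be written with $i=j+b$. It then reads $q_2^{h_{ji}+a}=1$. In the same way, the equation $p_i\bq_1=p_j\bq_2^a\bq_3^b$ reads $i=j+b+1$, $q_2^{h_{ji}}=q_2^{a+1}$. The last claim follows from Theorem \ref{main}.
\end{proof}

The bases for dominant weights are due to \cite{FJMM1} in the Weyl type case and to \cite{BMRT} in general. The new part is the necessity of dominance.

\subsection{A Penrose staircase}
Let the parameters be generic, so that $q_1^aq_2^bq_3^c=1$ only for $a=b=c$. Indices are now taken modulo $3$. Choose any $p_1\in G$, and put $p_2=p_1\bq_1\bq_3^{-2}$ and $p_3=p_2\bq_2\bq_1^{-2}$. Then $p_j\bq_j=p_{j+1}\bq_{j-1}^2$ for all $j$. Let
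\[
f=\sum_{j=1}^3\bigl([p_j]-[p_j\bq_j]\bigr).
\]
Relative to $p_1$, the poles have colors $0,-3,-1$ and the zeros have colors $-1,-3,0$. So $f$ is the divisor of a weight $\phi$ with $\phi_i(0)\phi_i(\infty)=1$.

\begin{prop}
The module $L(\phi)$ is tame. It is not isomorphic to any of the modules $\mathcal H$ in the conjecture at the end of \cite[Section 4]{FJMM1}.
\end{prop}
\begin{proof}
Take generators $e_j$ of degrees $p_j$ and relations $r_j=x_je_j-c_jx_{j-1}^2e_{j+1}$, with indeterminate $c_j$. The lowest order terms $x_je_j$ have no syzygies. So the elements $me_j$, where $m$ is a monomial not divisible by $x_j$, form a basis of $M$. Write their degrees as $p_1\bq_1^{v_1}\bq_2^{v_2}\bq_3^{v_3}$. For $j=1,2,3$ they fill, without repetition, the regions
\[
\{v_1\le v_2,\ v_1\le v_3\},\quad\{v_2<v_1,\ v_2\le v_3+2\},\quad\{v_3<v_1,\ v_3+3\le v_2\}
\]
of $\Z^3/\Z(1,1,1)$. These regions are disjoint, so $\dim M_v\le1$ for all $v$. In particular, $x_{j-1}^2e_{j+1}$ spans $M_{\deg r_j}$, and the presentation is versal. Thus $M$ is distributive and $L(\phi)$ is tame.

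Every monomial of degree $\bq_j$ has the form $x_jt^k$, and $tM=0$. So every nonzero action of a variable on a basis vector is a covering relation in the poset of boxes. The covering relations
\[
e_j<x_{j-1}^2e_{j+1}>x_{j-1}e_{j+1}>e_{j+1},\qquad j=1,2,3,
\]
form a closed circuit of length $9$. Along it, the signed number of steps in each of the three directions is $1-2=-1$.

The basis of a module $\mathcal H$ consists of tuples of plane partitions with prescribed asymptotics and with certain boxes required or forbidden. Its poset of boxes is therefore a convex subset of a disjoint union of copies of $\Z^3$, and the covering relations are unit steps. Along any closed circuit, the three signed numbers of steps are then zero. But the poset of boxes, together with their positions, is determined by the module, since it is the poset of join-irreducible elements in the lattice of dimension vectors. So $L(\phi)$ is not one of the modules $\mathcal H$.
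\end{proof}

\end{document}
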